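\documentclass[11pt]{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newenvironment{subproof}{\begin{proof}}{\end{proof}}

\newcommand{\dash}{\nobreakdash-\hspace{0pt}}
\newcommand{\ifc}{internally $4$\dash connected}
\newcommand{\ba}{\backslash}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ex}{\varepsilon}
\newcommand{\F}{\mathbb{F}}

\title[A splitter theorem beyond binary matroids]
{A splitter theorem for internally $4$-connected matroids
beyond the binary case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ and $N$ be internally $4$\dash connected ternary matroids,
where $|E(N)|\geq 10$ and $M$ has a proper $N$\dash minor.
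We prove that one can descend from $M$ to an internally
$4$\dash connected proper minor with an $N$\dash minor through
$3$\dash connected matroids whose failure to be internally
$4$\dash connected is confined to two $4$\dash element sets or one
$5$\dash element set.
All but at most three of the steps remove one or two elements from such
a set, and the other steps have bounded size.
The same is true over every finite field unless a particular
$5$\dash element configuration appears.
This obstruction is real: over every field with at least four elements,
the descent can be forced through matroids with arbitrarily many
$4$\dash element $3$\dash separating sets.
The proof rests on a theorem, valid for all matroids, that describes
which $3$\dash separations can be created when another one is destroyed
in a minimal way.
\end{abstract}

\maketitle

\section{Introduction}

In an inductive argument about \ifc\ matroids, one would like to move
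from a matroid, $M$, towards a prescribed minor, $N$, by removing a few
elements at a time, and without ever giving up internal
$4$\dash connectivity.
Seymour's Splitter Theorem \cite{Sey80} provides this for
$3$\dash connectivity.
One level higher it cannot be done, even for graphs.
A cubic planar ladder is obtained from a quartic planar ladder by
deleting a quarter of the edges, and nothing strictly between the two is
\ifc\ (see \cite{CMOII,JT02}).

Long descents must therefore be accepted, and the problem is to control
them.
Johnson and Thomas \cite{JT02} solved this problem for graphs.
For binary matroids, Geelen and Zhou \cite{GZ06} showed that one can
descend at most two elements at a time through $3$\dash connected
matroids in which every $3$\dash separation has a side with at most five
elements; see also Zhou \cite{Zho12}.
Chun, Mayhew, and Oxley then treated the binary case in a series of nine
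papers.
The second of these \cite{CMOII} shows that two removals are enough when
every $N$\dash minor of $M$ retains all the triangles and triads of $M$.
The last \cite{CMOIX} shows that, when three removals are not enough,
one can remove elements in a prescribed way from one of a short list of
substructures, such as ladders and rings of bowties.

Outside the binary case there are chain theorems for weaker forms of
$4$\dash connectivity \cite{GW01,GZ08}, in which no minor is preserved.
Here we ask whether the descent from one \ifc\ matroid to another can
still be kept narrow, as it is along a ladder or a ring.
The answer is yes for ternary matroids, and no for every larger field.

To say this precisely, we need three definitions.
A $3$\dash connected matroid is \emph{almost \ifc} if it has a family of
$3$\dash separating sets, consisting either of at most two
$4$\dash element sets or of one $5$\dash element set, such that every
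$3$\dash separation $(X,Y)$ with $|X|,|Y|\geq 4$ has a side contained in
a member of the family.
The members of the family are its \emph{flaws}.
To \emph{trim} a flaw, $Y$, is to perform one of the following
operations, or the dual of one of them:
\begin{enumerate}[(a)]
\item delete an element of $Y$; or
\item when $Y$ is a $4$\dash element cocircuit containing a triangle,
delete one element of that triangle and contract another.
\end{enumerate}
Finally, a \emph{fork} of a $3$\dash connected matroid $K$ is a
$3$\dash separating set, $Z$, such that $Z$ contains a triad and
$K|Z\cong U_{3,5}$, or a set with these properties in $K^{*}$.

\begin{theorem}
\label{main}
For each finite field $\F$ there is an integer $c$ with the following
property.
Let $M$ and $N$ be \ifc\ $\F$\dash representable matroids such that
$|E(N)|\geq 10$ and $M$ has a proper $N$\dash minor.
Assume that no $3$\dash connected minor of $M$ with an $N$\dash minor
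has a fork.
Then there is a sequence $M=M_{0},M_{1},\ldots,M_{t}$ of almost \ifc\
matroids, where $t\geq 1$ and each is a proper minor of the one before,
such that
\begin{enumerate}[(i)]
\item $M_{t}$ is \ifc\ and has an $N$\dash minor;
\item for all but at most three values of $i$, the matroid $M_{i+1}$ is
obtained from $M_{i}$ by trimming a flaw; and
\item for the remaining values, $|E(M_{i})|-|E(M_{i+1})|\leq c$.
\end{enumerate}
\end{theorem}

A matroid with a fork has a $U_{2,5}$- or $U_{3,5}$\dash minor, so the
assumption about forks is automatic over the two smallest fields.

\begin{corollary}
\label{ternary}
The conclusion of Theorem~\ref{main} holds, with an absolute constant
$c$, whenever $M$ and $N$ are \ifc\ binary or ternary matroids such that
$|E(N)|\geq 10$ and $M$ has a proper $N$\dash minor.
\end{corollary}

Over every other field, forks allow the descent to branch, and no
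theorem of this shape is possible.

\begin{theorem}
\label{wild}
Let $\F$ be a field with at least four elements, and let $k$ be a
positive integer.
There are \ifc\ $\F$\dash representable matroids $M$ and $N$, with
$|E(N)|\geq 10$ and $N$ a proper minor of $M$, and there is a set $I$ of
$k$ consecutive integers between $|E(N)|$ and $|E(M)|$, such that
\begin{enumerate}[(i)]
\item every \ifc\ proper minor of $M$ with an $N$\dash minor is
isomorphic to $N$; and
\item if $J$ is a $3$\dash connected minor of $M$ with an
$N$\dash minor, and $|E(J)|\in I$, then $J$ has at least $k$ distinct
$4$\dash element $3$\dash separating sets.
\end{enumerate}
\end{theorem}

Thus Corollary~\ref{ternary} fails over $\F$ even if we allow any fixed
number of flaws of any fixed size, and any number of steps of bounded
size.
A splitter theorem with boundedly many bounded flaws and bounded steps
exists over $\mathrm{GF}(q)$ if and only if $q\leq 3$.

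The main tool is Theorem~\ref{repair}, which needs no representability
and no assumption about forks.
It says that a minimal way of destroying one offending
$3$\dash separation creates at most one new one, and that it can do so
only if it adds one or two elements, in a pattern that we determine.
The strategy of building upwards from $N$ while following the offending
separations is that of Johnson and Thomas \cite{JT02}.
We also use the blocking sequences of Geelen, Gerards, and Kapoor
\cite{GGK00}, and a theorem of Geelen, Hlin\v{e}n\'{y}, and Whittle
\cite{GHW05}, which supplies the constant $c$.

For binary matroids, Corollary~\ref{ternary} is less precise than
\cite{CMOIX}: we do not compute $c$, and we describe the steps of the
descent rather than the substructures of $M$ that they traverse.
The binary list of substructures would not suffice in any case.
Trimming a ring of bowties only deletes elements, but
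Proposition~\ref{rings} exhibits ternary rings in which the rank and the
corank must both drop by an arbitrarily large amount.
These rings also show that operation~(b) cannot be omitted.

\section{Preliminaries}

Our terminology is that of \cite{Oxl11}.
An \emph{$N$\dash minor} is a minor isomorphic to $N$.
The connectivity function of a matroid $K$ is
\[
\lambda_{K}(X)=r(X)+r(E(K)-X)-r(K)=r(X)+r^{*}(X)-|X|,
\]
and $X$ is \emph{$3$\dash separating} if $\lambda_{K}(X)\leq 2$.
This function is submodular, is invariant under duality, and does not
increase when we take a minor.
A $3$\dash connected matroid is \emph{\ifc} if every
$3$\dash separation has a side with three elements.
We use the following standard facts, and their duals, without comment.
In each, $X\subseteq E(K)$ and $e\in E(K)-X$.
\begin{itemize}
\item $e\in\cl^{*}(X)$ if and only if $e\notin\cl(E(K)-(X\cup e))$.
\item $\lambda(X\cup e)-\lambda(X)$ is $1$, $0$, or $-1$, according as
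$e$ is in neither, exactly one, or both of $\cl(X)$ and $\cl^{*}(X)$.
\item If $e$ is not a coloop, then
$\lambda_{K}(X\cup e)-\lambda_{K\ba e}(X)$ is $0$ when $e\in\cl(X)$, and
is $1$ otherwise.
\item If $K$ is a minor of $J$ and $\lambda_{K}(X)=\lambda_{J}(X)$, then
$K|X=J|X$.
\end{itemize}

We need three known theorems.
The first is a form of the Splitter Theorem
\cite{Sey80}; see \cite[Section~12.2]{Oxl11}.

\begin{theorem}
\label{seymour}
Let $N$ be a $3$\dash connected proper minor of a $3$\dash connected
matroid $M$.
If $|E(N)|\geq 4$ and $N$ is neither a wheel nor a whirl, then $M$ has a
minor isomorphic to a $3$\dash connected single-element extension or
coextension of $N$.
\end{theorem}

Let $(A,B)$ be a $3$\dash separation of $K$ with $\lambda_{K}(A)=2$.
A matroid $J$ \emph{bridges} $(A,B)$ if $K$ is a minor of $J$ and
$\lambda_{J}(Z)\geq 3$ whenever $A\subseteq Z\subseteq E(J)-B$.
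The next result follows from Tutte's Linking Theorem
\cite[Theorem~8.5.2]{Oxl11}.

\begin{theorem}
\label{tutte}
If $J$ bridges $(A,B)$, and both $J\ba v$ and $J/v$ have $K$ as a minor,
then $J\ba v$ or $J/v$ bridges $(A,B)$.
\end{theorem}

The third is the case of $3$\dash separations in the main theorem of
\cite{GHW05}.

\begin{theorem}
\label{ghw}
For each finite field $\F$ there is an integer $\beta(\F)$ such that, if
an $\F$\dash representable matroid $J$ bridges an exact
$3$\dash separation of $K$, and no proper minor of $J$ does so, then
$|E(J)|-|E(K)|\leq\beta(\F)$.
\end{theorem}

From here until the end of Section~\ref{proofsec}, $N$ is an \ifc\
matroid with at least ten elements.
Let $J$ have $N$ as a minor.
A subset $X$ of $E(J)$ is \emph{small} if $\lambda_{J}(X)\leq 2$ and
$|X\cap E(N)|\leq 3$.
A small set remains small when we intersect it with the ground set of a
minor between $N$ and $J$.

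\begin{proposition}
\label{small}
Let $J$ have $N$ as a minor, and let $X$ be $3$\dash separating in $J$.
Then $X$ or its complement is small, and $X$ is small if
$|X\cap E(N)|\leq 6$.
If $X$ and $X'$ are small and $\lambda_{J}(X\cap X')\geq 2$, then
$X\cup X'$ is small.
\end{proposition}

\begin{proof}
The set $X\cap E(N)$ is $3$\dash separating in $N$, so it or its
complement in $E(N)$ has at most three elements.
As $|E(N)|\geq 10$, the first assertion follows.
For the second, submodularity gives $\lambda_{J}(X\cup X')\leq 2$, and
$X\cup X'$ contains at most six elements of $N$.
\end{proof}

Now let $K$ be $3$\dash connected with $N$ as a minor.
A \emph{lobe} of $K$ is a maximal small set.
(Lobes are the lines of a tangle matroid; compare \cite{BJOSW}.)
A \emph{flaw} is a lobe with at least four elements, and the
\emph{excess} of $K$ is
\[
\ex(K)=\sum(|L|-3),
\]
where the sum is over all flaws $L$.
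Then $K$ is \ifc\ if and only if $\ex(K)=0$.
If $\ex(K)\leq 2$, then $K$ is almost \ifc, and its flaws are as in the
introduction.
An element of a lobe $L$ is a \emph{guts element} of $L$ if it is in
$\cl(E(K)-L)$, and is a \emph{coguts element} if it is in
$\cl^{*}(E(K)-L)$.

\begin{lemma}
\label{lobes}
Let $K$ be $3$\dash connected with $N$ as a minor, and let $L$ be a flaw
of $K$.
\begin{enumerate}[(i)]
\item Lobes are closed and coclosed.
Two small sets with at least two common elements have a small union, so
distinct lobes share at most one element.
\item If $X$ is small, $|X|\geq 3$, and $x\in X$, then $x$ is in
$\cl(X-x)$ or $\cl^{*}(X-x)$.
\item If $x\in L$, then $\lambda(L-x)=2$ if and only if $x$ is a guts or
a coguts element of $L$.
It cannot be both, and if it is a guts element, then $x\in\cl(L-x)$.
\item If $x$ is a guts element of $L$, then $K\ba x$ is
$3$\dash connected.
\end{enumerate}
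\end{lemma}

\begin{proof}
The complement of a small set has at least seven elements.
Hence $\lambda(X)\geq 2$ whenever $X$ is a subset of a small set and
$|X|\geq 2$.
This and Proposition~\ref{small} give (i), (ii), and (iii).

For (iv), note that $K\ba x$ has no loops or coloops.
Assume that $(X,X')$ is a partition of $E(K\ba x)$ with
$\lambda_{K\ba x}(X)\leq 1$ and $|X|,|X'|\geq 2$.
As $K$ is $3$\dash connected, $x$ is in neither $\cl(X)$ nor $\cl(X')$.
Both $X\cup x$ and $X'\cup x$ are $3$\dash separating in $K$, and by
Proposition~\ref{small} we can assume that $X\cup x$ is small.
If $X$ meets $L$, then $X\subseteq L$ by (i), so
$x\in\cl(E(K)-L)\subseteq\cl(X')$.
Otherwise $x\in\cl(L-x)\subseteq\cl(X')$.
Either way we have a contradiction.
\end{proof}

\section{Repairing a flaw}

Throughout this section, $K$ is a $3$\dash connected matroid with $N$ as
a minor, $L$ is a flaw of $K$, and $B=E(K)-L$.
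We say that $J$ \emph{repairs} $L$ if $J$ bridges $(L,B)$.
Since $L$ is a lobe, this happens exactly when $K$ is a minor of $J$ and
no small set of $J$ contains $L$.
The repair is \emph{minimal} if no proper minor of $J$ is isomorphic to
a matroid that repairs $L$.
It matters that minimality is taken up to isomorphism.

\begin{theorem}
\label{repair}
Let $J$ be a minimal repair of $L$, and let $V=E(J)-E(K)$.
Then $J$ is $3$\dash connected, and at most one flaw of $J$ meets $V$.
If $Y$ is such a flaw, then $V\subseteq Y$, the set $Y-V$ is a lobe of
$K$ that meets $L$ in a single element, $x$, and $L-x$ is
$3$\dash separating in $J$.
Moreover, after dualizing if necessary, $x$ is a coguts element of $L$
and either
\begin{enumerate}[(i)]
\item $V=\{g\}$ and $K=J\ba g$; or
\item $V=\{f,g\}$, $K=J\ba g/f$, and $\{x,f,g\}$ is a triangle of $J$.
\end{enumerate}
In case \textup{(ii)}, $Y$ is a cocircuit if $|Y|=4$, and $Y$ is a fork
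if $|Y|=5$.
If $|Y|=6$ in this case, and $Y$ has a guts or coguts element, then $Y$
contains a fork.
\end{theorem}

The proof is divided as follows.
Lemma~\ref{line} is a criterion for one element to repair $L$, and
Lemma~\ref{single} deals with repairs by one element.
Lemma~\ref{long} shows that a longer minimal repair creates no flaw at
all, apart from one two-element configuration.
That configuration is analysed in Lemma~\ref{double}.

\begin{lemma}
\label{line}
Assume that $H\ba g=K$ and that $\{g,x,y\}$ is a triangle of $H$, where
$x\in L$ and $y\in B$.
If $x$ is not a guts element of $L$, then $H$ repairs $L$.
\end{lemma}

\begin{proof}
If $g\in\cl(L)$, then $y\in\cl(L)$, although $L$ is closed in $K$.
If $g\in\cl(B)$, then $x\in\cl(B)$.
So neither holds, and as $g$ is not a coloop,
$\lambda_{H}(L)=\lambda_{H}(L\cup g)=3$.
\end{proof}

\begin{lemma}
\label{single}
Assume that $J$ repairs $L$ and $J\ba g=K$.
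Then $J$ is $3$\dash connected, and $g$ is in at most one flaw of $J$.
If $Y$ is such a flaw, then $Y-g$ is a lobe of $K$ that meets $L$ in a
single element, $x$.
This is a coguts element of $L$, and $\lambda_{J}(L-x)=2$.
\end{lemma}

\begin{proof}
The element $g$ is not a coloop, and is in neither $\cl(L)$ nor
$\cl(B)$.
In particular, it is not a loop and is not parallel to any element, so
$J$ is $3$\dash connected \cite[Proposition~8.2.7]{Oxl11}.

Let $Y$ be a flaw containing $g$, and let $Y'=Y-g$.
Then $\lambda_{K}(Y')=2=\lambda_{J}(Y)$, so $g\in\cl(Y')$.
The lobe of $K$ that contains $Y'$ therefore stays small when we add
$g$ to it, and so it equals $Y'$.
As $g\notin\cl(L)\cup\cl(B)$, the lobe $Y'$ is different from $L$ and
meets $L$.
Let $x$ be their unique common element.
Since $g$ is in $\cl(Y')$ but not in $\cl(Y'-x)$, we see that
$x\notin\cl(Y'-x)$ and $x\in\cl(B\cup g)$.
By Lemma~\ref{lobes}(ii), $x\in\cl^{*}_{K}(Y'-x)$, so $x$ is a coguts
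element of $L$.
Also $g\in\cl(B\cup x)$, so $\lambda_{J}(L-x)=\lambda_{K}(L-x)=2$.

Assume that a second flaw contains $g$, and let it meet $L$ in $x'$.
Then $x'\ne x$, because two flaws cannot share both $g$ and $x$.
Now $x'\in\cl(B\cup g)\subseteq\cl(B\cup x)$ and
$x'\in\cl_{K}^{*}(B)$.
Hence $\lambda_{K}(L-\{x,x'\})=1$, which is impossible since
$|L|\geq 4$.
\end{proof}

\begin{lemma}
\label{long}
Let $J$ be a minimal repair of $L$, let $V=E(J)-E(K)$, and assume that
$|V|\geq 2$.
Then $J$ is $3$\dash connected.
Assume that a flaw $Y$ of $J$ meets $V$.
Then, after dualizing if necessary, $V=\{f,g\}\subseteq Y$, where
$K=J\ba g/f$ and $f\in\cl_{J\ba g}^{*}(B)$.
Moreover, $Y$ meets $L$ in a single element, $x$, which is not a guts
element of $L$, and $\{x,f,g\}$ is a triangle of $J$.
\end{lemma}

\begin{proof}
Write $K=J/C\ba D$, where $C$ is independent and $D$ is coindependent.
For $S\subseteq V$, let $K[S]=J/(C-S)\ba(D-S)$.
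We abbreviate $K[\{v\}]$ to $K[v]$, and $K[V-v]$ to $J-v$.
For disjoint subsets $S$ and $T$ of $V$, put
$\lambda(S,T)=\lambda_{K[S\cup T]}(L\cup S)$.
This number is at least $2$, and we call $(S,T)$ \emph{tight} if it
equals $2$.
No partition of $V$ is tight.

The first step is the blocking sequence argument of \cite{GGK00}, which
we include for completeness.

\begin{sublemma}
\label{order}
There is an ordering $(v_{1},\ldots,v_{n})$ of $V$ such that
\begin{enumerate}[(a)]
\item $(S,T)$ is not tight if $v_{1}\in T$, or if $v_{n}\in S$, or if
$v_{i}\in S$ and $v_{i+1}\in T$ for some $i$; and
\item $(\{v_{1},\ldots,v_{i-1}\},\{v_{i+1},\ldots,v_{n}\})$ is tight for
every $i$.
\end{enumerate}
\end{sublemma}

\begin{subproof}
A tight pair stays tight if we shrink either of its sets.
Also, $\lambda(S,T)$ equals
\begin{multline*}
r_{J}(L\cup(S\cap D)\cup(C-T))+r_{J}(B\cup(T\cap D)\cup(C-S))\\
{}-|C|+|C\cap S|+|C\cap T|-r(J).
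\end{multline*}
By submodularity, if $(S,T)$ and $(S',T')$ are tight, then so are
$(S\cup S',T\cap T')$ and $(S\cap S',T\cup T')$.
It follows that $(S,T)$ is tight if and only if $(\{s\},\emptyset)$,
$(\emptyset,\{t\})$, and $(\{s\},\{t\})$ are tight for all $s\in S$ and
$t\in T$.

Call $v$ \emph{initial} if $(\emptyset,\{v\})$ is not tight, and
\emph{terminal} if $(\{v\},\emptyset)$ is not tight.
Form a digraph on $V$ with an arc from $s$ to $t$ whenever
$(\{s\},\{t\})$ is not tight.
Let $S$ be the set of elements that can be reached from an initial
element.
As $(S,V-S)$ is not tight, $S$ contains a terminal element.
Take a shortest directed path, $(v_{1},\ldots,v_{n})$, from an initial
element to a terminal element.
Then (a) holds, so $K[\{v_{1},\ldots,v_{n}\}]$ repairs $L$.
By the minimality of $J$, the path contains all of $V$.
As the path is shortest, only $v_{1}$ is initial, only $v_{n}$ is
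terminal, and there is no arc from $v_{j}$ to $v_{k}$ when $k>j+1$.
This proves (b).
\end{subproof}

Note that $(\{v_{i}\},\emptyset)$ is tight exactly when $i<n$, and
$(\emptyset,\{v_{i}\})$ is tight exactly when $i>1$.
Let $L_{i}=L\cup\{v_{1},\ldots,v_{i-1}\}$ and
$B_{i}=B\cup\{v_{i+1},\ldots,v_{n}\}$.
Then $\lambda_{J-v_{i}}(L_{i})=2$, whereas $\lambda_{J}(L_{i})$ and
$\lambda_{J}(L_{i}\cup v_{i})$ are at least $3$.
Therefore
\begin{equation}
\label{outside}
v_{i}\notin\cl_{J}(L_{i})\cup\cl_{J}(B_{i})
\quad\text{whenever } v_{i}\in D,
\end{equation}
and the dual statement holds when $v_{i}\in C$.
In particular, $D$ is independent in $J$, and $C$ is coindependent.

\begin{sublemma}
\label{degenerate}
No element $v_{i}$ is a loop or coloop of $K[v_{i}]$.
If $\{v_{i},y\}$ is a parallel or series pair of $K[v_{i}]$, then either
$i=1$ and $y\in L$, or $i=n$ and $y\in B$.
\end{sublemma}

\begin{subproof}
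If $v_{i}$ is a loop or coloop of $K[v_{i}]$, then both $J\ba v_{i}$ and
$J/v_{i}$ have $K$ as a minor.
By Theorem~\ref{tutte}, this contradicts the minimality of $J$.

For the second assertion, we can assume that $v_{i}\in D$.
As $K$ has no coloops, $\{v_{i},y\}$ is a parallel pair.
If $i<n$, then $v_{i}\in\cl_{K[v_{i}]}(L)$, so $y\in\cl_{K}(L)=L$.
Thus $i=n$ if $y\in B$.

Now assume that $y\in L$ and $i>1$.
Then $v_{i}\in\cl_{K[v_{i}]}(B)$, so $y$ is a guts element of $L$, and
$y\in\cl_{K}(L-y)$.
Let $H=K[\{v_{i},\ldots,v_{n}\}]$.
Since $i>1$, we have $\lambda_{H}(L)=2$.
Hence $H|L=K|L$ and $y\in\cl_{H}(L-y)$.
If $(L-y)\cup v_{i}\subseteq Z\subseteq E(H\ba y)-B$, then
\[
\lambda_{H\ba y}(Z)=\lambda_{H}(Z\cup y)\geq 3,
\]
by \ref{order}(a).
If we rename $v_{i}$ as $y$, then the minor $K[v_{i}]\ba y$ of $H\ba y$
becomes $K$.
So $H\ba y$ is isomorphic to a repair of $L$, contradicting the
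minimality of $J$.
\end{subproof}

It follows that no matroid $K[S]$ has a loop or coloop, and that
$K[v_{i}]$ is $3$\dash connected when $1<i<n$.

\begin{sublemma}
\label{twoseps}
Let $H$ be $J$ or $J-v$, for some $v\in V$.
Assume that $W\subseteq E(H)$ satisfies $|W|\geq 2$,
$|W\cap E(K)|\leq 1$, and $\lambda_{H}(W)\leq 1$.
Then $H\ne J$ and $|W|=2$.
If $W$ meets $L$, then $v_{1}\in W$.
\end{sublemma}

\begin{subproof}
First let $W\cap E(K)=\{y\}$.
For each $w\in W\cap V$, we have $\lambda_{K[w]}(\{y,w\})\leq 1$, so
$\{y,w\}$ is a parallel or series pair of $K[w]$.
By \ref{degenerate}, either $W=\{y,v_{1}\}$ and $y\in L$, or
$W=\{y,v_{n}\}$ and $y\in B$.
Up to duality, the element of $W\cap V$ is in $D$.
As $y$ is not a coloop of $K$, the set $W$ is then a parallel pair of
$H$, and \eqref{outside} shows that $H\ne J$.

Now let $W\subseteq V$.
Assume that $W$ contains $f\in C$ and $g\in D$.
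In $K[\{f,g\}]$ the element $f$ is not a loop, and $g$ is not a loop
after $f$ is contracted.
So $\{f,g\}$ is independent there.
Dually it is coindependent, and hence $\lambda_{H}(W)\geq 2$, a
contradiction.
Thus, up to duality, $W\subseteq D$.
Then $W$ is coindependent in $H$, so $r_{H}(W)=\lambda_{H}(W)\leq 1$.
But $W$ is independent in $J$.
Hence $H\ne J$ and $|W|=2$.
\end{subproof}

As $K$ is $3$\dash connected, every partition of $E(J)$ with
connectivity at most $1$ has a side containing at most one element of
$K$.
So \ref{twoseps} implies that $J$ is $3$\dash connected.
Let $Y$ be a flaw of $J$ that meets $V$.

\begin{sublemma}
\label{uncross}
Assume that $v_{i}\in Y$.
Then $v_{i}$ is in $\cl_{J}(Y-v_{i})$ if $v_{i}\in D$, and is in
$\cl^{*}_{J}(Y-v_{i})$ if $v_{i}\in C$.
The set $Y$ meets both $L_{i}$ and $B_{i}$, and
$\lambda_{J-v_{i}}(Y\cap L_{i})\leq 1$.
\end{sublemma}

\begin{subproof}
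We can assume that $v_{i}\in D$.
If $\lambda_{J\ba v_{i}}(Y-v_{i})\leq 1$, then $Y$ contains at most one
element of $K$, and we contradict \ref{twoseps} because
$|Y-v_{i}|\geq 3$.
So $\lambda_{J\ba v_{i}}(Y-v_{i})=\lambda_{J}(Y)$, and
$v_{i}\in\cl_{J}(Y-v_{i})$.
By \eqref{outside}, $Y$ meets both $L_{i}$ and $B_{i}$.
If $\lambda_{J\ba v_{i}}(Y\cap L_{i})\geq 2$, then
$L_{i}\cup(Y-v_{i})$ is small in $J\ba v_{i}$, by
Proposition~\ref{small}.
Then $L_{i}\cup Y$ is small in $J$, although $J$ repairs $L$.
\end{subproof}

Applying \ref{uncross} to the first element of $V$ that is in $Y$, we
find that $Y$ meets $L$ in exactly one element, $x$.
Let $v_{j}$ be the last element of $V$ that is in $Y$.
Applying \ref{uncross} to $v_{j}$, we find that $Y$ meets $B$.
By \ref{twoseps}, we also find that $Y\cap L_{j}$ is $\{x\}$ or
$\{x,v_{1}\}$.

\begin{sublemma}
\label{notone}
$Y\cap L_{j}=\{x,v_{1}\}$.
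\end{sublemma}

\begin{subproof}
Otherwise $Y\cap V=\{v_{j}\}$, and we can assume that $v_{j}\in D$.
Let $Y'=Y-v_{j}$.
This set is small in $K$ and has at least three elements.
Since $\lambda_{K[v_{j}]}(Y)=2$, we have $K[v_{j}]|Y=J|Y$.
By \ref{uncross} and \eqref{outside}, $v_{j}$ is in $\cl(Y')$ but not in
$\cl(Y'-x)$.
So $x\in\cl((Y'-x)\cup v_{j})$ and $x\notin\cl(Y'-x)$.
By Lemma~\ref{lobes}(ii), $x$ is a coguts element of $L$.

If $j=n$, then $v_{j}\in\cl_{K[v_{j}]}(B)$.
Thus $x$ is also a guts element of $L$, which is impossible.
If $j<n$, then $L\cup v_{j}$ and $Y$ are small in $K[v_{j}]$, and they
meet in $\{x,v_{j}\}$.
This is not a parallel pair, as $J|Y$ is simple, and it is not a series
pair, as $K$ has no coloops.
By Proposition~\ref{small}, $L\cup Y$ is small in $K[v_{j}]$.
Since $Y$ meets $B$, this contradicts the fact that $L$ is a lobe of
$K$.
\end{subproof}

By duality we can now assume that $v_{1}\in D$.
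Then $\{x,v_{1}\}$ is a parallel pair in $J-v_{j}$, but not in $J$.
So $v_{j}\in C$, and $\{x,v_{1},v_{j}\}$ is a triangle of $J$.

If $j>2$, then $x$ and $v_{1}$ are parallel in $K[\{v_{1},v_{2}\}]$.
Hence $\lambda(\{v_{1}\},\{v_{2}\})=\lambda(\emptyset,\{v_{2}\})=2$,
contrary to \ref{order}(a).
So $j=2$.
If $n>2$, then $K[v_{2}]$ is $3$\dash connected, and its small sets
$L\cup v_{2}$ and $Y-v_{1}$ share $x$ and $v_{2}$.
Their union is small, and again we contradict the fact that $L$ is a
lobe.
So $n=2$.

Put $g=v_{1}$ and $f=v_{2}$.
As $(\emptyset,\{f\})$ is tight, $f\in\cl^{*}_{J\ba g}(B)$.
As $(\emptyset,\{g\})$ is not tight, and $g$ is parallel to $x$ in
$K[g]$, we have $x\notin\cl_{K}(B)$.
This completes the proof of Lemma~\ref{long}.
\end{proof}

\begin{lemma}
\label{double}
Let $J$, $Y$, $x$, $f$, and $g$ be as in the conclusion of
Lemma~\ref{long}, and let $Y'=Y-\{f,g\}$.
Then $Y'$ is a lobe of $K$, the element $x$ is a coguts element of $L$,
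and $\lambda_{J}(L-x)=2$.
Moreover, the last two sentences of Theorem~\ref{repair} hold.
\end{lemma}

\begin{proof}
Let $T=\{x,f,g\}$.
By \ref{uncross}, $f\in\cl^{*}_{J}(Y-f)$ and $|Y'|\geq 2$.
If $F$ is the lobe of $K$ that contains $Y'$, then
\[
\lambda_{J}(F\cup\{f,g\})=\lambda_{J/f}(F\cup g)=\lambda_{K}(F)=2.
\]
So $F\subseteq Y$, and $Y'$ is a lobe.

\begin{sublemma}
\label{notriad}
No triad of $J$ is contained in $Y$ and meets $T$.
\end{sublemma}

\begin{subproof}
As $J$ is $3$\dash connected, $T$ is not a triad.
By orthogonality, such a triad would consist of two elements of $T$ and
an element $y\in B$.
It cannot be $\{x,g,y\}$, since $K$ has no series pairs.
So it is $\{g,f,y\}$ or $\{x,f,y\}$.
Note that $T$ is a triangle of $J/y$, because $x$ and $y$ are not
parallel in $K$.

In the first case, $f$ and $y$ are in series in $J\ba g$, so
$J/y\ba g$ becomes $K$ when we rename $f$ as $y$.
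In the second case, $f$ and $y$ are in series in $J\ba x$, while $g$ and
$x$ are parallel in $J/f$.
So $J/y\ba x$ becomes $K$ when we rename $f$ as $y$ and $g$ as $x$.
In either case, $J/y$ is isomorphic to a single-element extension of $K$
in which the new element forms a triangle with $x$ and $y$.
By Lemma~\ref{line}, this extension repairs $L$, contradicting the
minimality of $J$.
\end{subproof}

Assume that $|Y|=4$.
Some cocircuit contains $f$ and is contained in $Y$, and by
\ref{notriad} it must be $Y$ itself.
Hence $Y-g$ is a triad of $J\ba g$.
As $J\ba g$ does not repair $L$, the dual of Lemma~\ref{line} shows that
$x$ is a coguts element of $L$.
If instead $|Y|\geq 5$, then $|Y'|\geq 3$ and $x\notin\cl_{K}(Y'-x)$.
So $x\in\cl^{*}_{K}(Y'-x)$, and $x$ is again a coguts element.
In both cases, as $g\in\cl_{J}(\{x,f\})$ and
$f\in\cl^{*}_{J\ba g}(B)$,
\[
\lambda_{J}(L-x)=\lambda_{J\ba g}(L-x)=\lambda_{K}(L-x)=2.
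\]

\begin{sublemma}
\label{isfork}
If $Z$ is a $5$\dash element $3$\dash separating set of $J$ and
$T\subseteq Z\subseteq Y$, then $Z$ is a fork.
\end{sublemma}

\begin{subproof}
Since $x\notin\cl_{K}(B)$, the three elements of $Z\cap E(K)$ are
independent in $K$.
Thus $r_{J}(Z)=4$, and so $r^{*}_{J}(Z)=3$.
Every $3$\dash element subset of $Z$ meets $T$, so $Z$ contains no triad,
by \ref{notriad}.
Therefore $J^{*}|Z\cong U_{3,5}$, and $T$ is a triad of $J^{*}$.
\end{subproof}

This settles the case $|Y|=5$.
Finally, let $|Y|=6$, and let $z$ be a guts or coguts element of $Y$.
Assume that $z\in T$.
Then $z\in\cl_{J}(Y-z)$, so $z$ is a guts element, and
$z\in\cl_{J}(E(K)-Y')$.
As $f\in\cl^{*}_{J}(Y-f)$, it follows that $z$ is $x$ or $g$.
In either case $x\in\cl_{K}(E(K)-Y')$, contradicting the fact that
$x\in\cl^{*}_{K}(Y'-x)$.
So $z\notin T$, and $Y-z$ is a fork by \ref{isfork}.
\end{proof}

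Theorem~\ref{repair} now follows from Lemma~\ref{single} and its dual
when $|V|=1$.
When $|V|\geq 2$, it follows from Lemmas~\ref{long} and~\ref{double}.
Here every flaw that meets $V$ contains both elements of $V$, so there
is at most one such flaw.

\section{Proof of the main theorem}
\label{proofsec}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta=\beta(\F)$ be given by Theorem~\ref{ghw}.
We prove the theorem with $c=\beta+3$.
Among the \ifc\ proper minors of $M$ that have an $N$\dash minor, choose
one with as many elements as possible, and relabel it as $N$.
The hypotheses continue to hold.

Call a matroid \emph{admissible} if it is $3$\dash connected, has $N$ as
a proper minor, and is isomorphic to a minor of $M$.
No admissible matroid has a fork.
By the choice of $N$, an admissible matroid without flaws is isomorphic
to $M$.

Let $L$ be a flaw of an admissible matroid $K$.
As $M$ is \ifc, a matroid isomorphic to $M$ repairs $L$.
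So $L$ has a minimal repair, $J$, that is isomorphic to a minor of $M$.
Whenever we take a minimal repair, we take one of this kind.
Then $J$ is admissible by Theorem~\ref{repair}, and
$|E(J)|-|E(K)|\leq\beta$ by Theorem~\ref{ghw}.
We call a flaw of $J$ \emph{old} if it is contained in $E(K)$, and
\emph{new} otherwise.
An old flaw is small in $K$, so it is contained in a flaw of $K$, and it
is not equal to $L$.
There is at most one new flaw.
Since two flaws share at most one element, a set with at most six
elements contains at most one flaw.

\setcounter{theorem}{1}
\setcounter{sublemma}{0}

\begin{sublemma}
\label{six}
Let $J$ be admissible with exactly one flaw, $Y$.
Assume that $|Y|=6$ and that $Y$ has no guts or coguts elements.
If $J'$ is a minimal repair of $Y$, then $\ex(J')\leq 1$.
\end{sublemma}

\begin{subproof}
By Theorem~\ref{repair}, $J'$ has no new flaw.
So each of its flaws is a proper subset of $Y$ that is
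$3$\dash separating in $J$.
By Lemma~\ref{lobes}(iii), such a flaw has four elements, and there is
at most one of them.
\end{subproof}

\begin{sublemma}
\label{step}
Let $K$ be admissible with $1\leq\ex(K)\leq 2$.
Then $K$ is a proper minor of an admissible matroid, $K'$, such that
either
\begin{enumerate}[(a)]
\item $\ex(K')\leq\ex(K)$, and $K$ is obtained from $K'$ by trimming a
flaw; or
\item $\ex(K')<\ex(K)$, and $|E(K')|-|E(K)|\leq\beta+2$.
\end{enumerate}
\end{sublemma}

\begin{subproof}
Let $J$ be a minimal repair of a flaw $L$ of $K$.
Each flaw of $K$ has at most five elements, so it contains at most one
old flaw of $J$, and $L$ itself is not a flaw of $J$.
Hence the old flaws contribute at most $\ex(K)-1$ to $\ex(J)$.
If there is no new flaw, then (b) holds with $K'=J$.

Let $Y$ be the new flaw, and let $Y'=Y\cap E(K)$.
Then $Y'$ is a lobe of $K$ other than $L$, and it contains no old flaw.
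Therefore
\[
\ex(J)\leq\ex(K)-1-\max\{|Y'|-3,0\}+(|Y|-3).
\]
In case (i) of Theorem~\ref{repair}, we have $|Y|=|Y'|+1\geq 4$, so (a)
holds with $K'=J$.
In case (ii), we have $|Y|=|Y'|+2$.
If $|Y'|=2$, then $Y$ is, up to duality, a $4$\dash element cocircuit
containing the triangle $\{x,f,g\}$, so (a) holds again.
We cannot have $|Y'|=3$, as $J$ has no fork.

This leaves the case that $Y'$ is a flaw of $K$.
Then $\ex(K)=2$, and the flaws of $K$ are the $4$\dash element sets $L$
and $Y'$.
So $Y$ has six elements and is the only flaw of $J$.
As $J$ has no fork, Theorem~\ref{repair} shows that $Y$ has no guts or
coguts elements.
By \ref{six}, (b) holds when $K'$ is a minimal repair of $Y$.
\end{subproof}

A single-element extension of $N$ may have many flaws, so one more
argument is needed before we can apply \ref{step}.

\begin{sublemma}
\label{start}
There is an admissible matroid with excess at most $2$ and with at most
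$|E(N)|+\beta+3$ elements.
\end{sublemma}

\begin{subproof}
Since $N$ is \ifc\ with at least ten elements, it is not a wheel or a
whirl.
By Theorem~\ref{seymour} and duality, there is an admissible matroid $K$
with $K\ba e=N$.
Every flaw of $K$ has the form $A\cup e$, where $|A|=3$ and
$e\in\cl(A)$.
We can assume that $K$ has a flaw.
Let $J$ be a minimal repair of it.

The old flaws of $J$ are flaws of $K$, so they have four elements and
contain $e$.
If $J$ has a new flaw, we denote it by $Y$.
Then $Y\cap E(K)$ is a lobe of $K$, so $|Y|\leq 6$.
If $e\notin Y$, then this lobe has at most three elements, and $|Y|=4$
because $J$ has no fork.
In every case, $|Y-e|\leq 5$.

Assume first that $e$ is in at most one flaw of $J$.
If no new flaw contains $e$, then $J$ has at most two flaws, each with
four elements, so $\ex(J)\leq 2$.
If $e\in Y$, then $Y$ is the only flaw of $J$, and $\ex(J)\leq 2$ unless
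$|Y|=6$.
In that event $|E(J)|=|E(N)|+3$, and $Y$ has no guts or coguts elements,
by Theorem~\ref{repair}.
Then \ref{six} supplies the required matroid.

Now assume that $e$ is in two flaws of $J$.
One of them is an old flaw, $A\cup e$, and $e\in\cl_{J}(A)$.
By applying Lemma~\ref{lobes}(ii) to the other, we see that $e$ is a
guts or coguts element of $A\cup e$.
As $e\in\cl_{J}(A)$, it is a guts element.
So $J\ba e$ is $3$\dash connected, by Lemma~\ref{lobes}(iv), and it is
admissible.

Let $F$ be a flaw of $J\ba e$.
Since $e$ is in two flaws of $J$, Lemma~\ref{single} shows that $J$ does
not repair $F$.
So $F$ is contained in a flaw of $J$.
That flaw is not old, because an old flaw has only three elements other
than $e$.
Thus every flaw of $J\ba e$ is contained in $Y-e$, and
$\ex(J\ba e)\leq 2$.
\end{subproof}

Begin with $N$, pass to the matroid given by \ref{start}, and then apply
\ref{step} for as long as the current matroid has a flaw.
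Each application adds elements, so the process stops, and it stops at a
matroid isomorphic to $M$.
Every matroid in the sequence has excess at most $2$, and so is almost
\ifc.
The excess never increases after the first step, so outcome
\ref{step}(b) occurs at most twice.
Hence all but at most three of the steps are trims in reverse, and the
others add at most $\beta+3$ elements.
We relabel so that the last matroid is $M$, and reverse the sequence.
\end{proof}

\section{Rings and networks of triads}

In this section we prove Theorem~\ref{wild}, and construct the ternary
rings mentioned in the introduction.
Both come from one construction.
We start with a matroid that is very rigid, and replace some of its
points by triads, as in a $\Delta\text{-}Y$ exchange.

Let $\F$ be a field with at least three elements, and fix
$\alpha\in\F-\{0,1\}$.
Let $W$ be the space of vectors in $\F^{n}$ whose entries sum to zero.
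We regard the edge $ij$ of $K_{n}$ as the projective point of $W$ given
by the difference of the $i$th and $j$th standard basis vectors.
A point of $W$ that is not an edge has at least three non-zero entries.

Let $U$ be a non-empty set of edges with ends in $\{1,\ldots,m\}$.
For each $u\in U$, let $\ell_{u}$ be a line through $u$ that is spanned
by two members of $U$.
We require that
\begin{enumerate}[(a)]
\item the lines $\ell_{u}$ are distinct;
\item every edge on $\ell_{u}$ is in $U$; and
\item $\ell_{u}$ contains two points, $u'$ and $u''$, that are not
edges.
\end{enumerate}
Let $\Gamma$ be the digraph on $U$ with an arc from $u$ to each other
member of $U$ on $\ell_{u}$.
Let $P$ be the set of all the points $u'$ and $u''$.

We take $n=m+4|P|$.
To each $p\in P$ we assign two edges with ends outside
$\{1,\ldots,m\}$, so that no two assigned edges share an end.
If $w$ is assigned to $p$, then we fix vectors representing $w$ and $p$,
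and let $R_{w}=\{w,w+p,w+\alpha p\}$.
The sets $R_{w}$ are pairwise disjoint, and $R_{w}\cup p$ consists of
four collinear points.
Let $G$ consist of all the edges of $K_{n}$ and all the points in the
sets $R_{w}$, and let $N$ be the simple matroid represented by $G$.

No four points of $G$ are collinear.
Indeed, the points of $G$ that are not edges have at least five non-zero
entries.
So a line through two edges meets $G$ only in edges, and in at most
three of them.
Any other line with four points of $G$ contains two non-edges from
different sets $R_{w}$.
But every further point of that line has four non-zero entries outside
$\{1,\ldots,m\}$, and so is not in $G$.
Note also that $\ell_{u}\cap G\subseteq U$ and $P\cap G=\emptyset$.

For each $u\in U$, choose three vectors $a_{u},b_{u},c_{u}$ in
$W\oplus\F^{U}$, each having the $u$th standard basis vector as its
$\F^{U}$\dash component, so that $b_{u}-a_{u}$, $c_{u}-b_{u}$, and
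$a_{u}-c_{u}$ represent $u$, $u'$, and $u''$, respectively.
This is possible because these three points are distinct and collinear.
Let $T_{u}=\{a_{u},b_{u},c_{u}\}$, and let $M$ be the matroid
represented by $G-U$ together with all the sets $T_{u}$.
Each $T_{u}$ is a triad of $M$.
By contracting every $a_{u}$, deleting every $c_{u}$, and renaming
$b_{u}$ as $u$, we obtain $N$.
Thus
\[
r(M)-r(N)=r^{*}(M)-r^{*}(N)=|U|.
\]

\begin{lemma}
\label{construction}
The matroids $M$ and $N$ are \ifc.
Let $J$ be a $3$\dash connected minor of $M$ with an $N$\dash minor.
Then $J$ contains $G-U$, and each $u\in U$ is of one of two kinds.
Either $u$ is \emph{whole}, meaning that $T_{u}\subseteq E(J)$; or $u$
is \emph{flat}, meaning that one of $a_{u}$ and $b_{u}$ has been
contracted and the other remains, representing $u$.
In the latter case we call $c_{u}$ \emph{spare} if it is in $E(J)$.
Moreover,
\begin{enumerate}[(i)]
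\item each spare element is on two $4$\dash point lines of $J$, whose
other elements are in $G$;
\item if $\Gamma$ has an arc from a whole element $u$ to a flat element
$v$, then $T_{u}\cup v$ is $3$\dash separating in $J$; and
\item if $\Gamma$ is strongly connected and $J$ is \ifc, then $J=M$ or
$J\cong N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,X')$ be a partition of $E(M)$ with $\lambda_{M}(X)\leq 2$.
The graph $K_{n}\ba U$ is $4$\dash connected, so its cycle matroid is
vertically $4$\dash connected \cite[Theorem~8.6.1]{Oxl11}.
Hence one side of the partition, say $X'$, contains a spanning tree of
this graph, and so spans $W$.
Let $s$ be the number of sets $T_{u}$ that meet both $X$ and $X'$.
Let $W_{X}$ be the subspace of $W$ spanned by $X\cap G$ and by the
differences of pairs of vectors that lie in a common set $T_{u}\cap X$.
Then $r(X)$ is $\dim W_{X}$ plus the number of sets $T_{u}$ that meet
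$X$, and $r(M)-r(X')$ is the number of sets $T_{u}$ contained in $X$.
So
\[
\lambda_{M}(X)=s+\dim W_{X}.
\]
If $X$ contains some $T_{u}$, then $s=0$ and $W_{X}=\ell_{u}$, so
$X=T_{u}$ by (a) and (b).
Assume that $X$ contains no $T_{u}$.
If $s=0$, then $X$ is a set of at most three collinear points.
If $s>0$, then $|X|=\lambda_{M}(X)\leq 2$, since the difference of two
vectors in $T_{u}$ does not represent a point of $G-U$.
In all cases $|X|\leq 3$ and $\lambda_{M}(X)=\min\{|X|,2\}$.
Therefore $M$ is \ifc.
The same argument, without the sets $T_{u}$, applies to $N$.

Write an $N$\dash minor of $J$ as $N'=M/C\ba D$, where $C$ is
independent, $D$ is coindependent, and $J$ is obtained from $M$ by
contracting a subset of $C$ and deleting a subset of $D$.
Then $|C|=|U|$.
As $N$ has a spanning $M(K_{n})$\dash restriction, it has no cocircuit
with at most three elements.
If $C\cap T_{u}=\emptyset$, then $T_{u}-D$ contains a cocircuit of $N'$.
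So $C$ consists of exactly one element from each $T_{u}$.

It follows that $N'$ is represented by $|G|$ distinct points of
$G\cup P$, no four of which are collinear.
If it uses $j$ points of $P$, then it omits a point from each of $2j$ of
the sets $R_{w}$, and so it has at most $|G|-j$ points.
Thus $j=0$, and $N'$ uses every point of $G$.
In particular, for each $u\in U$, one of $a_{u}$ and $b_{u}$ is in $C$
and the other is in $E(N')$.
If both are in $E(J)$, then so is $c_{u}$, for otherwise
$\{a_{u},b_{u}\}$ contains a cocircuit of $J$.
So each $u$ is whole or flat.

A spare element represents a point of $P$, and this gives (i).
In (ii), the set $T_{u}\cup v$ has rank $3$ and contains the triad
$T_{u}$, so it is $3$\dash separating.
Finally, assume that $\Gamma$ is strongly connected and $J$ is \ifc.
By (i) there are no spare elements, and by (ii) the members of $U$ are
all whole or all flat.
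This proves (iii).
\end{proof}

In the notation of the lemma, $|E(J)|-|E(N)|$ is twice the number of
whole elements, plus the number of spare elements.
Over $\mathrm{GF}(3)$, the line $\ell_{u}$ has room for only one point
besides $u$, $u'$, and $u''$, and the construction produces rings.

\begin{proposition}
\label{rings}
For each $k\geq 3$, there are \ifc\ ternary matroids $M$ and $N$, with
$N$ a minor of $M$, such that
\[
r(M)-r(N)=r^{*}(M)-r^{*}(N)=k,
\]
and every \ifc\ proper minor of $M$ with an $N$\dash minor is isomorphic
to $N$.
Moreover, if $J$ is an almost \ifc\ minor of $M$ with an $N$\dash minor,
then $|E(J)|-|E(N)|$ is either $1$ or even.
\end{proposition}

\begin{proof}
Let $U$ consist of $k$ disjoint edges, $u_{1},\ldots,u_{k}$, and let
$\ell_{u_{i}}$ be the line through $u_{i}$ and $u_{i+1}$, where
subscripts are read modulo $k$.
Then (a), (b), and (c) hold, and $\Gamma$ is a directed cycle.
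So the first assertion follows from Lemma~\ref{construction}.

If $J$ has no spare element, then $|E(J)|-|E(N)|$ is even.
Otherwise the two $4$\dash point lines through a spare element are the
flaws of $J$, and $J$ has no other $4$\dash element $3$\dash separating
set.
Then there is no second spare element, and no arc from a whole element
to a flat one.
Hence every member of $U$ is flat, and $|E(J)|-|E(N)|=1$.
\end{proof}

Over a larger field, $\ell_{u}$ has room for two more members of $U$.
When both are flat and $u$ is whole, they form a fork with $T_{u}$.
We use this to make $\Gamma$ a two-dimensional grid.

\begin{proof}[Proof of Theorem~\ref{wild}]
Let $h=4k$ and $m=2^{h}-1$, and identify $\{1,\ldots,m\}$ with
$\mathbb{Z}_{m}$.
The powers of $2$ form a group, $H$, of $h$ units of $\mathbb{Z}_{m}$,
and $-1\notin H$.
For $i\in\mathbb{Z}_{m}$ and $d\in H$, let $(i,d)$ denote the edge
joining $i$ to $i+d$.
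These edges are distinct.
Let $U$ be the set of all of them, so that $|U|=mh$.

Let $\ell_{(i,d)}$ be the line spanned by the triangle with vertices
$i$, $i+d$, and $i+2d$.
The edges on this line are $(i,d)$, $(i+d,d)$, and $(i,2d)$, so (b)
holds.
As $|\F|\geq 4$, the line has at least five points, so (c) holds.
If we direct each edge $(i,d)$ from $i$ to $i+d$, then the triangle has
$i$ as its source and $i+2d$ as its sink.
Thus it determines $(i,d)$, and (a) holds.

The digraph $\Gamma$ has arcs from $(i,d)$ to $(i+d,d)$ and to $(i,2d)$.
Call the set of elements with a given $d$ a \emph{row}, and the set with
a given $i$ a \emph{column}.
There are $h$ rows and $m$ columns.
Each is the vertex set of a directed cycle, and every row meets every
column.
So $\Gamma$ is strongly connected, and Lemma~\ref{construction} gives
statement (i) of the theorem.

Let $J$ be a $3$\dash connected minor of $M$ with an $N$\dash minor, and
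assume that
\[
|U|\leq|E(J)|-|E(N)|\leq\tfrac{3}{2}|U|.
\]
This range contains at least $k$ consecutive integers.
If fewer than $|U|/4$ elements are whole, then more than $|U|/2$
elements are spare.
In this case $J$ has at least $k$ four-point lines, by
Lemma~\ref{construction}(i).

Otherwise, at least $|U|/4$ elements are whole, and at least $|U|/4$ are
flat.
So at least $h/4$ rows contain a whole element, and at least $m/4$
columns contain a flat element.
If some row is entirely whole, then each of those columns contains an
arc from a whole element to a flat element.
If no row is entirely whole, then each of those rows contains such an
arc.
Either way there are at least $k$ such arcs.
By Lemma~\ref{construction}(ii), they give $k$ distinct
$4$\dash element $3$\dash separating sets of $J$.
This proves (ii), and completes the proof of Theorem~\ref{wild}.
\end{proof}

\begin{thebibliography}{99}

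\bibitem{BJOSW}
N. Brettell, S. Jowett, J. Oxley, C. Semple, and G. Whittle,
What is a $4$-connected matroid?,
\emph{Electron. J. Combin.} \textbf{32}(2) (2025), P2.1.

\bibitem{CMOII}
C. Chun, D. Mayhew, and J. Oxley,
Towards a splitter theorem for internally $4$-connected binary
matroids II,
\emph{European J. Combin.} \textbf{36} (2014), 550--563.

\bibitem{CMOIX}
C. Chun, D. Mayhew, and J. Oxley,
Towards a splitter theorem for internally $4$-connected binary
matroids IX: The theorem,
\emph{J. Combin. Theory Ser. B} \textbf{121} (2016), 2--67.

\bibitem{GGK00}
J. F. Geelen, A. M. H. Gerards, and A. Kapoor,
The excluded minors for $\mathrm{GF}(4)$-representable matroids,
\emph{J. Combin. Theory Ser. B} \textbf{79} (2000), 247--299.

\bibitem{GHW05}
J. Geelen, P. Hlin\v{e}n\'{y}, and G. Whittle,
Bridging separations in matroids,
\emph{SIAM J. Discrete Math.} \textbf{18} (2005), 638--646.

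\bibitem{GW01}
J. Geelen and G. Whittle,
Matroid $4$-connectivity: a deletion--contraction theorem,
\emph{J. Combin. Theory Ser. B} \textbf{83} (2001), 15--37.

\bibitem{GZ06}
J. Geelen and X. Zhou,
A splitter theorem for internally $4$-connected binary matroids,
\emph{SIAM J. Discrete Math.} \textbf{20} (2006), 578--587.

\bibitem{GZ08}
J. Geelen and X. Zhou,
Generating weakly $4$-connected matroids,
\emph{J. Combin. Theory Ser. B} \textbf{98} (2008), 538--557.

\bibitem{JT02}
T. Johnson and R. Thomas,
Generating internally four-connected graphs,
\emph{J. Combin. Theory Ser. B} \textbf{85} (2002), 21--58.

\bibitem{Oxl11}
J. Oxley,
\emph{Matroid theory}, second edition,
Oxford University Press, 2011.

\bibitem{Sey80}
P. D. Seymour,
Decomposition of regular matroids,
\emph{J. Combin. Theory Ser. B} \textbf{28} (1980), 305--359.

\bibitem{Zho12}
X. Zhou,
Generating an internally $4$-connected binary matroid from another,
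\emph{Discrete Math.} \textbf{312} (2012), 2375--2387.

\end{thebibliography}

\end{document}
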